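\documentclass{llncs}
\usepackage{amsmath}

\def\MST{\mathrm{MST}}

\title{Light Spanners in Bounded Pathwidth Graphs via Two Pebbles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A $(1+\epsilon)$-spanner of a weighted graph is a subgraph that
stretches no distance by more than a factor of $1+\epsilon$.  Grigni
and Hung proved that a graph of pathwidth $k$ has such a spanner
weighing $O(k^3/\epsilon)$ times its minimum spanning tree, and
Borradaile and Le improved the factor to $O(k^2/\epsilon)$.  Both
proofs construct acyclic charging schemes.

We give a short, self-contained proof that the ordinary greedy spanner
achieves the factor $1+2k(k+1)/\epsilon$.  We move two pebbles around
the minimum spanning tree so that every edge of the graph, at some
moment, has a pebble on each end.  The distance they travel bounds the
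weight of the spanner, and a simple rule for choosing their routes
keeps that distance small.
\end{abstract}

\section{Introduction}

\subsection{Light Spanners}

Throughout, $G$ is a connected simple graph with edge weights
$w(e)\geq 0$ and shortest path distance $d_G$.  We write $w(\cdot)$
also for the total weight of a subgraph or a walk, and $\MST(G)$ for
the weight of a minimum spanning tree.  For $\epsilon>0$, a spanning
subgraph $H$ is a \emph{$(1+\epsilon)$-spanner} if
$d_H\leq(1+\epsilon)\cdot d_G$.  Its \emph{lightness} is
$w(H)/\MST(G)$.  A graph family \emph{has light spanners} if all its
members, however weighted, have $(1+\epsilon)$-spanners with lightness
bounded in terms of $\epsilon$ and the family alone.

Planar graphs~\cite{ADDJS} and bounded genus graphs~\cite{Grigni} were
early examples.  Grigni and Hung~\cite{GH} added the graphs of
pathwidth $k$, with lightness $O(k^3/\epsilon)$.  They modify the graph
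to bound its degree and to make each bag a clique, recursively build a
light ``monotone'' spanning tree, force that tree into the greedy
spanner, and charge the remaining edges to it.  Borradaile and
Le~\cite{BL} obtained $O(k^2/\epsilon)$ for the unmodified greedy
algorithm, by designing an acyclic charging scheme that charges the
minimum spanning tree directly.

\subsection{Motivation}

Light spanners are the first step in approximation schemes for the
metric TSP on planar and minor-free graphs~\cite{Klein,DHK}, and
pathwidth arises there through the vortices of the graph minor
structure theorem.  By now every family with a forbidden minor is known
to have light spanners.  Borradaile, Le and Wulff-Nilsen~\cite{BLW}
proved this, and Le and Solomon~\cite{LS} sharpened the lightness for
$K_r$-minor-free graphs to $r/\epsilon+1/\epsilon^2$, up to
polylogarithmic factors.

Those proofs rest on intricate hierarchical clusterings.  Moreover they
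do not give a bound linear in $1/\epsilon$, and no theorem of that
generality can: some graphs of treewidth four require lightness
$\Omega(1/\epsilon^2)$~\cite{LS}.  So the linear bound for pathwidth
needs its own argument, and one would like that argument to be simple.

\subsection{Our Work}

We prove the theorem of Grigni and Hung in the stronger form due to
Borradaile and Le, with an explicit constant.

\begin{theorem}\label{thm:main}
Bounded pathwidth graphs have light spanners, and the greedy algorithm
finds them.  Precisely, if $G$ has pathwidth at most $k$ and
$\epsilon>0$, then the greedy $(1+\epsilon)$-spanner $H$ of $G$
satisfies
\[
 w(H)\;\leq\;\Bigl(1+\frac{2k(k+1)}{\epsilon}\Bigr)\cdot\MST(G).
\]
\end{theorem}

The proof, completed in Section~\ref{sec:main}, uses no outside result
except the correctness of Kruskal's algorithm.  It never modifies $G$,
and it works with a single tree, the minimum spanning tree.

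Several ingredients are inherited.  Lemma~\ref{lem:greedy} is
from~\cite{ADDJS}.  The telescoping sum in Lemma~\ref{lem:pebbles} is a
special case of the charging arguments of~\cite{Grigni,GS}, and the walk
in Lemma~\ref{lem:walk} adapts the Euler tour of the forest $T^{(2)}$
in~\cite{GH}.  We contribute two things.  First, by letting that walk
run in the minimum spanning tree, we need no added edges, no
shortcutting of charges, and no acyclicity condition.  Second,
Lemma~\ref{lem:paths} replaces the recursive construction of a monotone
tree by a one-sentence rule, and saves a factor of $k$.  The rule is
akin to the ``elder rule'' of persistent homology~\cite{EH}.

\section{Preliminaries}

\subsection{Greedy Spanners and Pebble Walks}

The greedy algorithm~\cite{ADDJS} starts with the edgeless graph $H$ on
the vertices of $G$.  It scans the edges from lightest to heaviest, and
adds $e=\{u,v\}$ to $H$ if at that time
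$d_H(u,v)>(1+\epsilon)\cdot w(e)$.  From now on $H$ denotes its output.

\begin{lemma}\label{lem:greedy}
$H$ is a $(1+\epsilon)$-spanner containing a minimum spanning tree $T$
of~$G$.  If $e$ is an edge of $H$, then every walk in $H-e$ between the
ends of $e$ has weight at least $(1+\epsilon)\cdot w(e)$.
\end{lemma}

\begin{proof}
No edge of $G$ is stretched by more than $1+\epsilon$, so no shortest
path is.  If Kruskal's algorithm, scanning in the same order, accepts
an edge, then no path of earlier edges joins its ends, so the greedy
algorithm accepts it too.

For the last claim it suffices to consider a path $P$.  Let $f$ be the
last edge added on the cycle $P+e$, so $w(f)\geq w(e)$.  The rest of
the cycle was present when $f$ was added, so
$w(P)\geq w(P)+w(e)-w(f)>(1+\epsilon)\cdot w(f)\geq(1+\epsilon)\cdot w(e)$.
\qed
\end{proof}

Place two pebbles on one vertex of $T$.  A \emph{move} slides either
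pebble along an edge of $T$, and costs the weight of that edge.  A
\emph{pebble walk} $W$ is a sequence of moves, and $w(W)$ is its total
cost.  We say $W$ \emph{visits} $\{x,y\}$ if at some moment one pebble
is on $x$ and the other is on $y$; here $x=y$ is allowed.  Let $H-T$ be
the set of edges of $H$ not in $T$.

\begin{lemma}\label{lem:pebbles}
If a pebble walk $W$ visits every edge of $H-T$, then
$\epsilon\cdot w(H-T)\leq w(W)$.
\end{lemma}

\begin{proof}
List the edges of $H-T$ as $e_1,\ldots,e_m$ in order of first visit.
Let $c_1$ be the cost of $W$ up to the first visit to $e_1$, and for
$i>1$ let $c_i$ be its cost between the first visits to $e_{i-1}$
and~$e_i$.

During this $i$th stage the pebbles trace two walks in $T$, finishing
at the two ends of $e_i$.  For $i=1$ these walks start at the same
vertex, and for $i>1$ their starting points are joined by $e_{i-1}$.
Either way we get a walk in $H-e_i$ between the ends of $e_i$.  With
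the convention $w(e_0)=0$, Lemma~\ref{lem:greedy} gives
\[
 (1+\epsilon)\cdot w(e_i)\;\leq\; w(e_{i-1})+c_i .
\]
Summing over $i$, we get
$(1+\epsilon)\cdot w(H-T)\leq w(H-T)+w(W)$.
\qed
\end{proof}

\subsection{Bounded Pathwidth and Active Vertices}

A graph has \emph{pathwidth} at most $k$ if there is a sequence of
vertex sets (\emph{bags}), each of size at most $k+1$, such that every
edge lies within some bag and every vertex occupies a nonempty run of
consecutive bags.  Given such a sequence for $G$, name the vertices
$1,\ldots,n$ in order of their first bags, breaking ties arbitrarily.
The vertices \emph{active} at $v$ form the set
\[
 A_v=\{\,u<v \;:\; u \mbox{ has a neighbor } x\geq v \mbox{ in } G\,\}.
\]
Such a vertex $u$ first appears no later than $v$ does, and it shares a
bag with $x$, which first appears no earlier than $v$ does.  So $u$
lies in the first bag of $v$.  That bag also holds $v$, hence
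\[
 |A_v|\leq k .
\]
(This is the easy half of the equivalence between pathwidth and vertex
separation~\cite{Kinnersley}.)  We use nothing else about the bags.
Note also that $A_1=\emptyset$, and that
$A_v\subseteq A_{v-1}\cup\{v-1\}$ for $v>1$.

\section{Main Argument}
\label{sec:main}

Let $H$ and $T$ be as in Lemma~\ref{lem:greedy}, with the vertices
numbered as above.  What remains is to find a cheap pebble walk.

\begin{proof}[of Theorem~\ref{thm:main}]
Lemma~\ref{lem:paths} below joins each vertex $v>1$ to a vertex of
$A_v$ by a path $Q_v$ in $T$, with $\sum_v w(Q_v)\leq k\cdot w(T)$.
Lemma~\ref{lem:walk} turns these paths into a pebble walk of cost at
most $2k(k+1)\cdot w(T)$ that visits every edge of~$G$.  By
Lemma~\ref{lem:pebbles},
$w(H)=w(T)+w(H-T)\leq(1+2k(k+1)/\epsilon)\cdot w(T)$.
\qed
\end{proof}

\begin{lemma}\label{lem:paths}
For each $v>1$ we can choose a path $Q_v$ in $T$ from $v$ to some
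$p(v)\in A_v$, so that each edge of $T$ lies on at most $k$ of these
paths.
\end{lemma}

\begin{proof}
Among all paths in $T$ from $v$ to a smaller vertex, let $Q_v$ be one
\emph{whose largest vertex is as small as possible}.  By stopping
early, we may assume that its last vertex $p(v)$ is its only vertex
smaller than $v$.  Then $p(v)\in A_v$.

Fix an edge $f$ of $T$ with larger end $t$, and let $F$ be the forest
that $T$ induces on $\{1,\ldots,t-1\}$.  Since $T$ is connected, each
component of $F$ has a vertex adjacent to one of $t,\ldots,n$, that is,
a vertex of $A_t$.  So $F$ has at most $k$ components.

Suppose $f$ lies on $Q_v$.  Then $v\leq t$, since $Q_v$ has only one
vertex smaller than~$v$.  If $v<t$, then $v$ is the smallest vertex in
its component of $F$.  Otherwise some path would lead from $v$ to a
smaller vertex while staying below $t$, and we would have preferred it
to $Q_v$, which contains $t$.  The component of vertex~$1$ yields no
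such $v$, as $v>1$.  So there are at most $k-1$ possibilities with
$v<t$, and one more with $v=t$.
\qed
\end{proof}

\noindent\emph{Remark:} the pairs $\{v,p(v)\}$ form a monotone spanning
tree of the completed graph, in the sense of~\cite{GH}.  Its weight is
at most $k\cdot\MST(G)$, where Lemma~2 of~\cite{GH} gives
$O(k^2)\cdot\MST(G)$.

\begin{lemma}\label{lem:walk}
Some pebble walk of cost at most $2(k+1)\sum_{v>1}w(Q_v)$ visits every
edge of $G$.
\end{lemma}

\begin{proof}
Begin with both pebbles on vertex $1$ and no moves.  For
$v=2,\ldots,n$ in turn, we enlarge the walk so that it visits $\{x,y\}$
for all $x,y\in A_v\cup\{v\}$.  We only splice in round trips, so no
visit is ever lost.

Since $A_v\subseteq A_{v-1}\cup\{v-1\}$, by induction the walk already
visits $\{x,y\}$ for all $x,y\in A_v$.  In particular, for each
$u\in A_v$ it visits $\{u,p(v)\}$.  At one such moment, leave a pebble
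on $u$ and send the other from $p(v)$ along $Q_v$ to $v$ and back.  Now
the walk visits $\{u,v\}$ for each $u\in A_v$.  One of these pairs is
$\{p(v),v\}$, and one more round trip along $Q_v$ from there visits
$\{v,v\}$.  In all we added at most $k+1$ round trips, each costing
$2\,w(Q_v)$.

Finally, an edge $\{u,v\}$ of $G$ with $u<v$ has $u\in A_v$, so it is
visited.
\qed
\end{proof}

\section{Conclusion and Further Work}

The dependence on $\epsilon$ in Theorem~\ref{thm:main} is optimal, as a
simple example shows.  For $k\geq2$ and $\epsilon\leq1/2$, take a path
with $N$ vertices and unit weights.  Add $k-1$ new vertices, each
joined to every path vertex by an edge of weight
$L=1/(2\epsilon)\geq1$.  This graph has pathwidth at most $k$, and its
minimum spanning tree weighs $N-1+(k-1)L$.  Any other route between the
ends of a new edge weighs at least $L+1>(1+\epsilon)L$, so a
$(1+\epsilon)$-spanner keeps all $(k-1)N$ new edges.  For large $N$ its
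lightness is $\Omega(k/\epsilon)$.

We leave open whether the right dependence on $k$ is linear.
Lemma~\ref{lem:pebbles} holds in every graph, so it would suffice to
visit all the edges by a pebble walk of cost $O(k)\cdot\MST(G)$.  One
may also ask which other families have pebble walks of cost
$O(\MST(G))$.  Any such family has lightness $O(1/\epsilon)$, so by the
lower bound in~\cite{LS} the graphs of treewidth four are not among
them.

\end{document}
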